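\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\begin{document}
\noindent
{\Large THE RICCI FLOW CANNOT ERASE A QUANTUM PHASE}
\vskip1cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} It has been proposed that the space of quantum states emerges from $SU(d)$ through a Ricci flow, followed by a projection that discards a phase. We determine how much of this information loss a Ricci flow can carry out in finite time. We prove that if a Ricci flow on a closed manifold $M$ converges at a finite time, in the Gromov--Hausdorff sense, to a compact metric space $X$, then $\check H^2(X;\Z)$ embeds into $H^2(M;\Z)$. No assumption is made on dimension, symmetry or curvature. The result extends to normalised flows and to super Ricci flows, and it fails in degree three. Hence no metric on $SU(d)$ flows to $\CP^{d-1}$ in finite time. For density matrices with $k$ distinct eigenvalues, exactly $k-1$ phases must be projected out, and a single Ricci flow does the rest.

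\section{Introduction}

In the emergent approach to quantum mechanics, a quantum state is an equivalence class of deterministic states that dissipation has made indistinguishable \cite{THOOFT,ELZE}. A geometric version of this idea is due to Isidro, Santander and Fern\'andez de C\'ordoba \cite{ISF,ISF2}. They pass from $SU(d)$ to the space $\CP^{d-1}$ of pure states in two stages. A Ricci flow $R$ contracts the subgroup $SU(d-1)$, and a projection $P$ then removes the remaining $U(1)$.

Two questions are left open by that construction. First, $R$ acts on the fibre in isolation, and one would like a solution of the Ricci flow on the whole space. Second, $P$ is not dynamical. It is introduced because the Killing form of $U(1)$ vanishes. Inside $SU(d)$, however, the phase direction has positive Ricci curvature, so it does shrink. Some initial metric, perhaps one without any symmetry, might therefore make $P$ unnecessary.

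In this paper we answer both questions for flows of finite duration. The main result, Theorem \ref{main}, is a general property of the Ricci flow: {\it a nontrivial line bundle on the limit space pulls back to a nontrivial line bundle on the flowing manifold}. In particular the second Betti number cannot increase, and $P$ cannot be avoided. For quotients of a compact simply connected group by connected subgroups this is the only obstruction to collapsing a group fibre (Theorem \ref{crit}). We obtain the exact number of projections required for pure and for mixed states (Corollary \ref{count}).

The closest earlier result is that of Ilmanen and Knopf \cite{IK}, who bounded from below the length of loops of infinite order in $H_1(M;\Z)$. The degree--one part of Theorem \ref{main} is essentially theirs. Their bound says nothing about phase circles in $SU(d)$, which are contractible. Restrictions on the topology of shrinking solitons are given in \cite{WYLIE,HE}. Convergence at the first singular time has recently been proved in dimension three \cite{LI} and for K\"ahler flows \cite{JS}, together with a description of the limit. We use no such structure theory, and to our knowledge the degree--two statement is new. The collapse of fibres under homogeneous flows is studied in \cite{BOHM,BUZANO}, and our existence proof is a short application of the standard bundle equations. Torus fibres are known to collapse {\it backwards}\/ in time, along ancient solutions \cite{BKN,PS}.

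\section{The heat flow of a density matrix}\label{heat}

Let $M$ be a closed connected $n$--manifold. A smooth family of metrics $g_t$, $0\le t<T$, is a {\it super Ricci flow}\/ \cite{MT} if
\begin{equation}
{\cal R}:=\Ric+\tfrac12\,\partial_tg\ \ge\ 0 .
\end{equation}
The Ricci flow is the case ${\cal R}=0$. We write $\Box=\partial_t-\Delta_{g_t}$.

We identify $\CP^{N-1}$ with the set of orthogonal projectors of rank one, and we give matrices the Hilbert--Schmidt norm. A map $\rho:M\to\CP^{N-1}$ defines a line bundle, the image of $\rho$. This bundle is trivial exactly when $\rho$ has a {\it lift}, that is, a map $v:M\to S^{2N-1}$ with $vv^\dagger=\rho$. The Berry connection of a smooth lift is the real 1--form $\theta=-{\rm i}\,v^\dagger dv$. Differentiating $\rho=vv^\dagger$ gives
\begin{equation}
dv={\rm i}\,\theta v+(d\rho)v,\qquad d\theta=-{\rm i}\,\tr(\rho\,d\rho\wedge d\rho).
\label{berry}
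\end{equation}
Collapsing a phase circle would force $|\theta|$ to diverge. The following estimate prevents this.

\begin{lemma}\label{key}
Let $g_t$ be a super Ricci flow. Let $\rho_s:M\to\CP^{N-1}$ be smooth, with $|d\rho_s|_{g_s}\le L$, and let $v_s$ be a smooth lift. These extend to a smooth family $\rho_t$ with lifts $v_t$, for $t\in I=[s,s+\frac{1}{8L^2}]\cap[0,T)$, such that
\begin{equation}
|d\rho_t|_{g_t}\le CL,\qquad \sup_M|\theta_t|_{g_t}\le\sup_M|\theta_s|_{g_s}+CL .
\end{equation}
The constant $C$ depends only on $n$ and $N$.
\end{lemma}

\noindent{\it Proof.} By parabolic rescaling we may take $L=1$. Solve the linear equation $\Box D=0$ for a Hermitian matrix $D$, with $D=\rho_s$ at time $s$. The maximum principle gives $D\ge0$ and $\tr D=1$, so $D$ is a density matrix. Bochner's formula reads
\begin{equation}
\Box|\nabla D|^2=-2|\nabla^2D|^2-2{\cal R}(\nabla D,\nabla D)\le-2|\nabla^2D|^2,
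\label{boch}
\end{equation}
whence $|\nabla D|\le1$. The purity then satisfies $\Box\,\tr D^2=-2|\nabla D|^2\ge-2$, so $\tr D^2\ge3/4$ on $I$. The largest eigenvalue of $D$ is therefore at least $3/4$, and all the others are at most $1/4$. Let $\rho$ be the projector onto the top eigenspace. It is a smooth function of $D$ near the compact set of density matrices of purity at least $3/4$. Consequently
\begin{equation}
|\nabla\rho|\le C,\qquad|\nabla^2\rho|+|\partial_t\rho|\le C\,(1+|\nabla^2D|).
\label{rho}
\end{equation}

Extend $v_s$ to a lift $w$ of $\rho$ on $M\times I$, for instance by parallel transport in $t$. Write its Berry connection as $\theta^w+\theta^w_0\,dt$, with $\theta^w$ spatial. Solve
\[
\Box\varphi={\rm div}\,\theta^w-\theta^w_0,\qquad\varphi|_{t=s}=0,
\]
and set $v={\rm e}^{{\rm i}\varphi}w$. The connection $\theta+\theta_0\,dt$ of $v$ then satisfies $\theta_0={\rm div}\,\theta$. Let $\Omega=-{\rm i}\,\tr(\rho\,d\rho\wedge d\rho)$ be its curvature on $M\times I$, so that
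\[
\Omega_{0j}=\partial_t\theta_j-\nabla_j\theta_0,\qquad\Omega_{ij}=\nabla_i\theta_j-\nabla_j\theta_i .
\]
The Ricci identity gives
\[
\partial_t\theta_j=\Omega_{0j}+\nabla_j\nabla^i\theta_i=\Delta\theta_j-\Ric_j{}^k\theta_k+S_j,\qquad S_j:=\Omega_{0j}-\nabla^i\Omega_{ij},
\]
and hence
\begin{equation}
\Box|\theta|^2=-2|\nabla\theta|^2-2{\cal R}(\theta,\theta)+2\langle\theta,S\rangle .
\label{theta}
\end{equation}
The source $S$ is built from $\rho$ alone, and (\ref{rho}) gives $|S|\le C(1+|\nabla^2D|)$. Put $W=(1+|\theta|^2)^{1/2}$. Since $|\nabla W|\le|\nabla\theta|$, eqn.\ (\ref{theta}) yields
\[
\Box W\le|S|\le C+2|\nabla^2D|^2 .
\]
Adding (\ref{boch}) we find $\Box(W+|\nabla D|^2)\le C$. The maximum principle completes the proof.\qed

Diffusing a map and projecting it back to the target is a familiar device \cite{RMXO}, and absorbing $|\nabla^2D|^2$ by means of (\ref{boch}) is Bernstein's method. The purity bound plays the role of Bamler's concentration estimate \cite{BAMLER}. What matters below is that no curvature bound enters, and that the loss in $|\theta|$ is additive.

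\section{The Ricci flow creates no line bundles}\label{nogo}

We write $\check H^q$ for \v Cech cohomology, which agrees with ordinary cohomology on manifolds. For a compact metric space $X$, the group $\check H^1(X;\Z)$ consists of the homotopy classes of maps to $S^1$. The group $\check H^2(X;\Z)$ consists of the isomorphism classes of complex line bundles, or equivalently of the homotopy classes of maps to $\CP^{N-1}$ as $N\to\infty$.

\begin{theorem}\label{main}
Let $g_t$, $0\le t<T<\infty$, be a super Ricci flow on a closed connected manifold $M$. Let $r(t)>0$ be continuous, with
\[
{\rm (i)}\ \ \liminf_{t\to T}r(t)<\infty,\qquad\quad{\rm (ii)}\ \ r(t)^2\ge b\,(T-t)\ \mbox{ for some }b>0 .
\]
Suppose that $(M,r(t)^{-2}g_t)$ converges as $t\to T$, in the Gromov--Hausdorff sense, to a compact metric space $X$. Then there are homomorphisms
\[
\Psi:\check H^q(X;\Z)\longrightarrow H^q(M;\Z),\qquad q=1,2,
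\]
bijective for $q=1$ and injective for $q=2$. For a Ricci flow, {\rm (ii)} may be omitted.
\end{theorem}

The choice $r=1$ gives the unnormalised flow. For a Ricci flow one may also take $r={\rm vol}(g_t)^{1/n}$, which is bounded because the scalar curvature is bounded below. The same proof limits the speed of convergence in infinite time.

\begin{theorem}\label{speed}
Let $g_t$, $0\le t<\infty$, be a super Ricci flow on $M$ that converges to a compact metric space $X$. If $\check H^2(X;\Z)$ is not isomorphic to a subgroup of $H^2(M;\Z)$, then $d_{GH}((M,g_t),X)\ge c/t$ for some $c>0$ and all large $t$.
\end{theorem}

We prove both together, with $r=1$ in the second case. Let $d_t$ be the distance of $r(t)^{-2}g_t$. A statement holds at {\it late}\/ times if it holds on some interval $[t_*,T)$. The positive constants $c,C$ do not depend on time.

\medskip\noindent{\bf Step 1: coherent approximations.}
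Fix a function $\ve(t)>2\,d_{GH}((M,d_t),X)$ tending to zero. For each $t$ there is an $\ve(t)$--approximation $\psi_t:(M,d_t)\to X$ \cite[Cor.\ 7.3.28]{BBI}. This is a map, not necessarily continuous, that changes distances by at most $\ve(t)$ and has $\ve(t)$--dense image. We claim that the $\psi_t$ can be chosen so that
\begin{equation}
\eta(t):=\limsup_{t'\to t}\ \sup_{x\in M}d_X(\psi_{t'}x,\psi_tx)\longrightarrow0\qquad(t\to T).
\label{coh}
\end{equation}

Two $a$--approximations $\psi,\psi'$ from one space to $X$ agree up to an isometry of $X$, with a uniform error that tends to zero with $a$. Indeed, along any sequence with $a\to0$, the closures of the sets $\{(\psi'x,\psi x)\}\subset X\times X$ have a Hausdorff limit point. It has zero distortion and projects onto both factors, so it is the graph of an isometry.

Now choose $t_k\nearrow T$ such that the oscillation of $d_t$ over $[t_k,t_{k+1}]$, in the uniform norm, tends to zero. For $t\in(t_k,t_{k+1}]$, both $\psi_t$ and $\psi_{t_k}$ are $o(1)$--approximations of $(M,d_{t_k})$. Inductively in $k$, compose each such $\psi_t$ with an isometry that makes it $o(1)$--close to $\psi_{t_k}$. This proves (\ref{coh}).

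\medskip\noindent{\bf Step 2: transport of maps.}
Let $Y$ be a Euclidean space or a closed smooth submanifold of one. Let $F:X\to Y$ and $f:(M,d_t)\to Y$ be $\Lambda$--Lipschitz. If $\Lambda\ve(t)$ is below a constant depending on $Y$, there are $C\Lambda$--Lipschitz maps $\hat F_t:(M,d_t)\to Y$ and $\check f:X\to Y$, the first of them smooth, with
\begin{equation}
|\hat F_t-F\circ\psi_t|\le C\Lambda\ve(t),\qquad|f-\check f\circ\psi_t|\le C\Lambda\ve(t),\qquad C=C(Y).
\label{updown}
\end{equation}
To construct them, apply to each component McShane's formulae
\[
x\mapsto\inf_{y\in M}\{F(\psi_ty)+\Lambda d_t(x,y)\},\qquad z\mapsto\inf_{y\in M}\{f(y)+\Lambda d_X(z,\psi_ty)\}.
\]
These are $\Lambda$--Lipschitz, and they satisfy (\ref{updown}) with error $\Lambda\ve(t)$ in each component. Their values lie within $C\Lambda\ve(t)$ of $Y$; for the second map this uses the density of $\psi_t(M)$. Smooth the first map \cite{GW}, and compose both with the nearest--point projection to $Y$.

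Let $Y$ be compact, so that uniformly close maps into $Y$ are homotopic. The following hold at late times, with a threshold depending only on $\Lambda$ and $Y$.
\begin{itemize}
\item[(a)] The homotopy class of $\hat F_t$ does not depend on $t$.
\item[(b)] If $f_t$ is a continuous family on a time interval, each member $\Lambda$--Lipschitz for $d_t$, then the homotopy class of $\check f_t$ does not depend on $t$.
\item[(c)] Applying the two operations in succession, in either order, returns a map homotopic to the original one.
\end{itemize}
Indeed, for $t'$ close enough to $t$, the maps compared in (a) and (b) differ by at most $C\Lambda(\ve(t)+\ve(t')+\eta(t))$. So their classes are locally constant, hence constant. Statement (c) follows from (\ref{updown}) and the density of $\psi_t(M)$. For the same reason the classes do not depend on the choices made.

Every continuous map $X\to Y$ is a uniform limit of Lipschitz maps. Every homotopy can therefore be replaced by a finite chain of Lipschitz maps, each close to the next. Thus $\Psi[F]:=[\hat F_t]$, for $t$ late, is well defined on homotopy classes; this is the usual construction of shape theory \cite{BORSUK}. By (\ref{updown}), $\Psi$ commutes with products of targets and with smooth maps between targets. Applying this to multiplication in $S^1$, to the inclusions $\CP^{N-1}\subset\CP^N$ and to the tensor product of projectors, we see that $\Psi$ defines homomorphisms in degrees one and two.

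\medskip\noindent{\bf Step 3: degree one.}
Let $F:X\to S^1$ be Lipschitz with $\Psi[F]=0$. At late times $\hat F_t={\rm e}^{{\rm i}\phi}$ with $\phi$ real. As $|d\phi|=|d\hat F_t|$, the function $\phi$ is $C$--Lipschitz for $d_t$. Then ${\rm e}^{{\rm i}\check\phi}$ is uniformly close to $F$, so $[F]=0$.

Conversely, take a smooth $v_0:M\to S^1$ and evolve it in the gauge of Lemma \ref{key}, with $N=1$. Here $\rho$ is constant and $S=0$, so the solution exists on $[0,T)$. By (\ref{theta}), $\sup|dv_t|_{g_t}$ does not increase, which is the estimate of \cite{IK}. By (i), the $v_t$ are uniformly Lipschitz for $d_t$ along some sequence $t\to T$. For late members of this sequence, (a) and (c) give $\Psi[\check v_t]=[v_t]=[v_0]$.

\medskip\noindent{\bf Step 4: a lower bound on the Berry connection.}
Suppose that $\Psi$ is not injective in degree two. Then there is a Lipschitz map $\sigma:X\to\CP^{N-1}$ with nontrivial line bundle, such that $\hat\sigma_t$ has lifts at late times. Choose $\Lambda_0>0$ with $|d\hat\sigma_t|_{g_t}\le\Lambda_0/r(t)$, and define
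\[
A(t)=\inf\Big\{\sup_M|\theta|_{g_t}:\ \theta\mbox{ is the Berry connection of a smooth lift of }\hat\sigma_t\Big\}.
\]
We claim that at late times
\begin{equation}
r(t)\,A(t)\,\ve(t)\ge c .
\label{lower}
\end{equation}
By (\ref{berry}), a lift $v$ is Lipschitz for $d_t$ with constant $\Lambda_v=r(t)\sup|\theta|+\Lambda_0$. If $\Lambda_v\ve(t)$ were below a suitable constant, Step 2 would give $\check v:X\to S^{2N-1}$ with $|\check v\check v^\dagger-\sigma|<1$ everywhere. Then $\sigma\check v$ would be a nowhere vanishing section of a nontrivial line bundle. Hence $\Lambda_v\ve(t)\ge2c$ for some $c>0$. Since $\Lambda_0\ve(t)\to0$, this proves (\ref{lower}).

\medskip\noindent{\bf Step 5: an upper bound.}
Put $\delta=1/(8\Lambda_0^2)$ and let $\beta\ge1$. Call a pair $s\le t<T$ a {\it $\beta$--step}\/ if $t-s\le\delta r(s)^2$ and $r\le\beta r(s)$ on $[s,t]$. We claim that there are constants $\kappa>0$, independent of $\beta$, and $C_\beta$, such that every $\beta$--step with $s$ late (depending on $\beta$) satisfies
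\begin{equation}
r(t)\ge\kappa\,r(s),\qquad A(t)\le A(s)+\frac{C_\beta}{r(s)} .
\label{step}
\end{equation}

Apply Lemma \ref{key} to $\rho_s=\hat\sigma_s$ and any lift $v_s$, with $L=\Lambda_0/r(s)$. For $u\in[s,t]$, the map $\rho_u$ is Lipschitz for $d_u$ with constant $Cr(u)/r(s)\le C\beta$. By (b) and (c), $\check\rho_t$ is homotopic to $\sigma$, so it is not null--homotopic. Its image therefore has diameter bounded below. As $\check\rho_t$ can be taken to be $Cr(t)/r(s)$--Lipschitz, the first inequality follows.

For the second we must convert the lift $v_t$ of $\rho_t$ into a lift of $\hat\sigma_t$. By the Arzel\`a--Ascoli theorem, the $C\beta$--Lipschitz maps homotopic to $\sigma$ contain a finite $\frac1{10}$--net $\sigma_1,\dots,\sigma_l$. The line bundles of $\sigma_i$ and $\sigma$ are isomorphic. So there are continuous matrix functions $U_i$ on $X$ with
\[
U_i^\dagger U_i=\sigma_i,\qquad U_iU_i^\dagger=\sigma .
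\]
Fix Lipschitz matrix functions $V_i$ with $|V_i-U_i|\le\frac1{10}$. All these data depend on $\beta$, but not on $s$ or $t$.

Choose $i$ with $|\check\rho_t-\sigma_i|\le\frac1{10}$, and set $B=\hat\sigma_t\,(\hat V_i)_t$. Then $|B|\le C$ and $|dB|_{g_t}\le C_\beta/r(t)$. Moreover, as $s\to T$,
\[
|B-U_i\circ\psi_t|\le\tfrac1{10}+o(1),\qquad|(U_i\circ\psi_t)v_t|=|(\sigma_i\circ\psi_t)v_t|\ge\tfrac9{10}-o(1).
\]
Thus $|Bv_t|\ge\frac12$ for late $s$, and $v'=Bv_t/|Bv_t|$ is a lift of $\hat\sigma_t$. By (\ref{berry}), its Berry connection is
\[
\theta'=\theta_t+\frac{{\rm Im}\,\big[(Bv_t)^\dagger(dB+B\,d\rho_t)\,v_t\big]}{|Bv_t|^2}.
\]
The last term is bounded by $C_\beta/r(t)+C/r(s)$. Lemma \ref{key} and the first inequality in (\ref{step}) now give the second.

\medskip\noindent{\bf Step 6: conclusion.}
In Theorem \ref{speed}, $\Psi$ cannot be injective. Every pair with $0\le t-s\le\delta$ is a 1--step, so $A(t)\le Ct$. Taking $\ve(t)=3d_{GH}+{\rm e}^{-t}$ in (\ref{lower}) proves that theorem.

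Let now $T<\infty$. We show that $rA$ is bounded along a sequence $t\to T$, which contradicts (\ref{lower}). Observe first that, for late $s$,
\begin{equation}
r(t)\ge\kappa\,r(s)\qquad\mbox{whenever}\quad0\le t-s\le\delta r(s)^2 .
\label{slow}
\end{equation}
Indeed, if $s'$ maximises $r$ on $[s,t]$, then $(s',t)$ is a 1--step. There are two cases.

Suppose that $T-s\le\delta r(s)^2$ for some $s$ late enough for (\ref{slow}). Then $r$ is bounded away from zero on $[s,T)$. Hence every late $s'$ satisfies $T-s'\le\delta r(s')^2$, and (\ref{slow}) gives $\kappa r(s')\le\liminf r<\infty$. So $r$ lies between two positive constants. For a suitable $\beta$ and a fixed late $s'$, every pair $(s',t)$ is then a $\beta$--step. By (\ref{step}), $rA$ is bounded.

Otherwise, by (ii), $b(T-s)\le r(s)^2<(T-s)/\delta$ for all late $s$. In particular $b\delta<1$. Put $\beta=(b\delta)^{-1/2}$, take $s_0$ late, and define $s_j$ by $T-s_j=(1-b\delta)^j(T-s_0)$. Each pair $(s_j,s_{j+1})$ is a $\beta$--step. Summing a geometric series,
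\[
A(s_j)\le A(s_0)+C\sum_{i<j}(T-s_i)^{-1/2}\le C(T-s_j)^{-1/2}\le\frac{C}{r(s_j)} .
\]
This proves Theorem \ref{main} under (i) and (ii).

\medskip\noindent{\bf Step 7: removal of (ii) for the Ricci flow.}
If $X$ is a point only Step 3 is needed, and it does not use (ii). Otherwise $r(t)$ is comparable to ${\rm diam}(g_t)$ at late times. It then suffices to show that ${\rm diam}(g_t)^2\ge c(T-t)$.

Let $T/2\le t<t'<T$, and let $u$ be the conjugate heat kernel based at some point at time $t'$. It is a probability density on $(M,g_t)$. Its Nash entropy is
\[
{\cal N}=-\int_Mu\log u\;d{\rm vol}_{g_t}-\frac n2\log\big(4\pi(t'-t)\big)-\frac n2 .
\]
By Perelman's monotonicity formula, ${\cal N}\ge\mu(g_0,t')\ge-C$, where $\mu$ is his entropy functional \cite{PERELMAN}, \cite[Sect.\ 5]{BAMLER}. By Jensen's inequality, $-\int u\log u\le\log{\rm vol}(g_t)$. Letting $t'\to T$ we get ${\rm vol}(g_t)\ge c(T-t)^{n/2}$.

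On the other hand, \cite[Thm.\ 8.1]{BAMLER} shows that every $g_t$--ball of radius $\varrho\le\sqrt t$ has volume at most $C\varrho^n$. Here $C$ depends only on $n$, $T$ and a lower bound for the initial scalar curvature. So either $2\,{\rm diam}(g_t)>\sqrt t$, or ${\rm vol}(g_t)\le C\,{\rm diam}(g_t)^n$. The required bound follows in both cases.\qed

\section{The deterministic model for pure states}\label{pure}

Let us say that $M$ {\it flows to}\/ $X$ if some flow and some scale $r$ satisfy the hypotheses of Theorem \ref{main}, with a limit homeomorphic to $X$. For $d\ge2$ the second cohomology groups of $SU(d)$ and $S^{2d-1}$ vanish, while $H^2(\CP^{d-1};\Z)=\Z$. This settles the status of the projection $P$.

\begin{corollary}
Neither $SU(d)$ nor $S^{2d-1}$ flows to $\CP^{d-1}$, whatever the initial metric.
\end{corollary}

We next show that, among group fibres, phases are all that the flow cannot remove.

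\begin{theorem}\label{crit}
Let $G$ be a compact simply connected Lie group. Let $H\subset K\subset G$ be closed connected subgroups, with $H$ normal in $K$. The following are equivalent.
\begin{enumerate}
\item $G/H$ flows to $G/K$.
\item The group $J=K/H$ is semisimple or trivial.
\item For every $G$--invariant metric $h_*$ on $G/K$ there is a $G$--invariant Ricci flow on $G/H$ that converges to $(G/K,h_*)$ at a finite time $T$. The fibres have diameter $O(\sqrt{T-t})$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} Clearly 3 implies 1. Since $\pi_1(G)=\pi_2(G)=0$, the space $G/K$ is simply connected and $H_2(G/K;\Z)=\pi_2(G/K)=\pi_1(K)$. Hence
\begin{equation}
b_2(G/K)=\dim Z(K),
\label{centre}
\end{equation}
where $Z(K)$ is the centre, and likewise for $H$. The Lie algebra of $K$ is a sum of ideals $\mathfrak h\oplus\mathfrak j$, so $b_2(G/K)-b_2(G/H)=\dim Z(J)$. By Theorem \ref{main}, 1 implies 2.

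Assume 2. Let $\mathfrak j_\alpha$ be the simple ideals of $\mathfrak j$, and let $q_\alpha$ be minus their Killing forms. The map $G/H\to G/K$ is a principal $J$--bundle. The metrics on $G/H$ invariant under $G\times J$ are
\[
g=h+\sum_\alpha a_\alpha\,q_\alpha(\omega^\alpha,\omega^\alpha).
\]
Here $a_\alpha>0$ are constants, $h$ is an invariant metric on $G/K$, and $\omega$ is an invariant connection. The invariant connections form a nonempty affine space of finite dimension.

The fibres are totally geodesic. Let $\Phi$ be the curvature of $\omega$, with components $\Phi_{ij}$ in an $h$--orthonormal frame. Write $\langle\cdot,\cdot\rangle=\sum a_\alpha q_\alpha$ and $q=\sum q_\alpha$. For $\xi\in\mathfrak j$, O'Neill's formulae \cite[9.36]{BESSE} give
\begin{align*}
\Ric(\xi,\xi)&=\tfrac14q(\xi,\xi)+\tfrac14\sum_{i,j}\langle\Phi_{ij},\xi\rangle^2,\qquad\Ric(e_i,\xi)=\tfrac12\langle(d_\omega^*\Phi)_i,\xi\rangle,\\
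\Ric(e_i,e_j)&=\Ric(h)_{ij}-\tfrac12\sum_k\langle\Phi_{ik},\Phi_{jk}\rangle .
\end{align*}
By symmetry the vertical part is ${\rm Ad}(J)$--invariant. It is therefore a combination of the $q_\alpha$, with coefficients found by taking traces. The Ricci flow becomes
\begin{align}
\dot a_\alpha&=-\frac12-\frac{a_\alpha^2}{2\dim\mathfrak j_\alpha}\sum_{i,j}q_\alpha(\Phi^\alpha_{ij},\Phi^\alpha_{ij}),\qquad\dot\omega=-d_\omega^*\Phi,\nonumber\\
\dot h_{ij}&=-2\Ric(h)_{ij}+\sum_{\alpha,k}a_\alpha\,q_\alpha(\Phi^\alpha_{ik},\Phi^\alpha_{jk}).
\label{ode}
\end{align}
This system of ordinary differential equations is smooth across $a_\alpha=0$. Solve it backwards for a short time from $a_\alpha(T)=0$, $h(T)=h_*$ and any invariant $\omega(T)$. Then $(T-t)/2\le a_\alpha(t)\le C(T-t)$, so for $t<T$ we have a Ricci flow of Riemannian metrics. The projection is a Riemannian submersion onto $(G/K,h(t))$ with fibres of diameter $O(\sqrt{T-t})$. This proves 3.\qed

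Take $G=SU(d)$, $H=\{1\}$ and $K=SU(d-1)$. We obtain a Ricci flow of the whole group that ends at the round sphere $S^{2d-1}$, which realises the operation $R$ of \cite{ISF}. One may also remove the phase first. Let $K=S(U(1)\times U(d-1))$ be the stabiliser of a ray, and let $H\cong U(1)$ be the identity component of its centre. Then $SU(d)/U(1)$ reaches $\CP^{d-1}$, with exactly the Fubini--Study metric, by Ricci flow alone.

A super Ricci flow can dispense with $P$ if it is given infinite time. With $K$ the stabiliser of a ray, let $q$ now be minus the Killing form of $\mathfrak{su}(d)=\mathfrak k\oplus\mathfrak p$, and consider
\begin{equation}
g=\lambda\,q|_{\mathfrak k}+q|_{\mathfrak p},\qquad\lambda(t)=\frac{2}{2+t}.
\label{inf}
\end{equation}
The base is symmetric, with Ricci tensor $q/2$. By \cite[9.70]{BESSE}, the vertical, horizontal and mixed parts of $\Ric(g)$ are $\Ric_K+\lambda^2E_1$, $q/2-\lambda E_2$ and $\lambda E_3$. The tensors $E_i$ do not depend on $\lambda$, and they are fixed by $\Ric=q/4$ at $\lambda=1$. Thus the mixed part vanishes, and
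\[
\Ric|_{\mathfrak k}=(1-\lambda^2)\Ric_K+\frac{\lambda^2}{4}\,q,\qquad\Ric|_{\mathfrak p}=\frac{2-\lambda}{4}\,q .
\]
Since $\Ric_K\ge0$ and $\dot\lambda=-\lambda^2/2$, we have ${\cal R}\ge0$. So (\ref{inf}) is a super Ricci flow from the Killing metric of $SU(d)$ to the Fubini--Study metric, converging at the rate $O(t^{-1/2})$. By Theorem \ref{speed}, no super Ricci flow on $SU(d)$ converges to $\CP^{d-1}$ faster than $1/t$. In particular, exponential convergence is impossible.

\section{The deterministic model for mixed states}\label{mixed}

Unitary evolution preserves the spectrum of a density matrix, so we take as state space the set of density matrices with a given spectrum. Let there be $k$ distinct eigenvalues, including zero if it occurs, with multiplicities $n_1,\dots,n_k$. The state space is the flag manifold
\[
{\cal O}=SU(d)/K,\qquad K=S\big(U(n_1)\times\dots\times U(n_k)\big).
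\]
By (\ref{centre}), $b_2({\cal O})=k-1$. Pure states have $k=2$.

We allow the two operations of \cite{ISF} to be repeated in any order. A {\it model}\/ for ${\cal O}$ is a chain of closed connected manifolds $SU(d)=M_0,M_1,\dots,M_m={\cal O}$. At each stage, either $M_j$ flows to $M_{j+1}$, or $M_{j+1}$ is the quotient of $M_j$ by a free smooth $U(1)$--action. We call a stage of the second kind a projection.

\begin{corollary}\label{count}
Every model for ${\cal O}$ contains at least $k-1$ projections. There are models with exactly $k-1$ projections and one Ricci flow, which may come first or last. If it comes last, it can be made to end at any prescribed $SU(d)$--invariant metric on ${\cal O}$, such as the Bures metric.
\end{corollary}

\noindent{\it Proof.} By Theorem \ref{main}, a flow does not increase $b_2$. For a projection, the Gysin sequence $H^0(M_{j+1})\to H^2(M_{j+1})\to H^2(M_j)$ shows that $b_2$ increases by at most one. As $b_2(SU(d))=0$, at least $k-1$ projections are needed.

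The group $K'=SU(n_1)\times\dots\times SU(n_k)$ is semisimple or trivial. By Theorem \ref{crit}, a Ricci flow takes $SU(d)$ to $SU(d)/K'$, which is a principal $U(1)^{k-1}$--bundle over ${\cal O}$. Alternatively, divide first by the identity component $Z\cong U(1)^{k-1}$ of the centre of $K$. Then $K/Z$ is semisimple or trivial, and Theorem \ref{crit} takes $SU(d)/Z$ to ${\cal O}$ with any invariant metric.\qed

Mixed states thus require at least as many projections as pure states, the maximally mixed state excepted. A generic spectrum requires $d-1$.

\section{Positive curvature cannot mimic a phase}

We have found that, in finite time, the Ricci flow can dissipate the whole semisimple part of the stabiliser of a quantum state, and none of its phases. The obstruction is the Chern class of the line bundles over the state space. It applies well beyond $SU(d)$. No closed manifold with $b_2=0$ flows to a closed symplectic manifold of positive dimension, and no sphere of dimension at least three flows to a closed surface.

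Theorem \ref{main} is sharp in several respects. A round 2--sphere shrinks to a point, so $\Psi$ need not be surjective in degree two. By Theorem \ref{crit}, a Ricci flow takes $SU(3)$ to $SU(3)/SO(3)$. The latter has $H_2=\Z_2$, hence torsion in $H^3$, whereas $H^3(SU(3);\Z)=\Z$. So there is no embedding in degree three. Likewise $Sp(2)$ flows to $S^4=Sp(2)/(Sp(1)\times Sp(1))$, which raises $b_4$ from zero to one. Finally, (\ref{inf}) shows that the hypothesis $T<\infty$ cannot be dropped for super Ricci flows.

Some questions remain. Convergence as $t\to T$ is a hypothesis of our theorems, and we make no claim about limits along subsequences. In infinite time we have not closed the gap between the lower bound $1/t$ and the rate $t^{-1/2}$ of (\ref{inf}). Nor have we decided whether a solution of the Ricci flow itself can take $SU(d)$ to $\CP^{d-1}$ in infinite time, either slowly or after rescaling.

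\end{document}
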